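# Linking Numbers Do Not Classify Configurations of Skew Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider finitely many pairwise complementary $m$-dimensional subspaces of $\mathbb R^{2m}$, that is, pairwise disjoint $(m-1)$-planes in $\mathbb{RP}^{2m-1}$. For $m\ge 3$ their linking numbers are known to determine

- (a) the smooth isotopy type of the link that they cut out on the unit sphere [H],
- (b) their rigid isotopy type after sufficiently many suspensions [KM],
- (c) their rigid isotopy type itself, if $m$ is even and there are at most six subspaces [M2].

We prove that for no $m\ge2$ do linking numbers determine the rigid isotopy type in general. A sufficiently dense configuration can hardly be moved, except by linear maps. It is therefore not rigidly isotopic, as an ordered configuration, to the configuration of its orthogonal complements, which has the same linking numbers. We deduce that one linking matrix can belong to arbitrarily many unordered rigid isotopy types.

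## 1. Introduction

Let $V=\mathbb R^{2m}$, with its usual inner product and orientation. By a *plane* we mean an $m$-dimensional linear subspace of $V$. A *configuration* is a tuple $X=(P_1,\dots,P_n)$ of planes with $P_i\oplus P_j=V$ for $i\ne j$, and a *rigid isotopy* is a continuous path of configurations. Configurations are ordered unless we say otherwise.

Let $\Lambda=\Lambda^mV$, a Euclidean space of dimension $N=\binom{2m}{m}$. The oriented planes form the closed connected manifold $G\subset\Lambda$ of decomposable unit vectors. Define a non-degenerate bilinear form on $\Lambda$ by
$$x\wedge y=[x,y]\cdot \mathrm{vol}.$$
It satisfies $|[x,y]|\le|x||y|$, and two oriented planes are complementary exactly if $[x,y]\neq0$.

If $x_i\in G$ is an orientation of $P_i$, then
$$\varepsilon_{ij}=\operatorname{sign}[x_i,x_j]$$
is the *linking number* of the great spheres $P_i\cap S^{2m-1}$ and $P_j\cap S^{2m-1}$. These signs are constant along a rigid isotopy. Two configurations *have the same linking numbers* if they can be oriented so that their matrices $(\varepsilon_{ij})$ agree.

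For $m=2$ these are the configurations of skew lines introduced by Viro [V]. Linking numbers classify up to five lines [V], and they classify the configurations of spindle type [BG]. Mazurovskii [M1] showed that they fail for six lines. His examples are distinguished by a link polynomial, so the failure comes from classical knot theory.

This source of invariants disappears in higher dimensions.

**Theorem 1.1** (Haefliger [H]). *For $p\ge2$, two smooth links of ordered oriented $p$-spheres in $S^{2p+1}$ are smoothly isotopic if and only if they have the same pairwise linking numbers.*

The results on rigid isotopy point the same way; see the survey [VV]. For even $m\ge4$, linking numbers do classify configurations of at most six planes [M2]. For any number of planes, Khashin and Mazurovskii [KM] showed that they classify stably, that is, if one may raise $m$ by repeated suspension.

This leaves the question whether linking numbers classify configurations in a fixed dimension $m\ge3$. We know of no earlier example in which they fail. The answer is negative in every dimension.

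**Theorem 1.2.** *For every $m\ge2$ and $r\ge1$ there are $2^r$ configurations in $\mathbb R^{2m}$ that have the same linking numbers, and no two of which are rigidly isotopic, even after reordering their planes.*

By Theorem 1.1, for $m\ge3$ no invariant of the link can prove this. We use a rigidity property instead. For planes $P,Q$ with orientations $x,y$, put
$$d(P,Q)=\min\{|x-y|,|x+y|\}.$$
Call a family of planes *$\delta$-dense* if every plane is within distance $\delta$ of one of its members. Being complementary is an open and dense condition, so $\delta$-dense configurations exist for all $\delta>0$.

**Theorem 1.3.** *Let $m\ge2$. For every $\eta>0$ there is a $\delta>0$ with the following property. If a $\delta$-dense configuration $(P_1,\dots,P_n)$ is rigidly isotopic to $(Q_1,\dots,Q_n)$, then there is a $g\in SL(V)$ with*
$$d(gQ_i,P_i)\le\eta\qquad\text{for all } i.$$

The principle that signs of determinants can nearly fix a configuration is familiar for point sets, from the work of Mnëv [Mn] and of Goodman, Pollack and Sturmfels [GPS], which rests on von Staudt constructions. Our proof passes to a limit and applies Chow's theorem on Grassmannians [C].

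Section 2 contains two flexible examples and introduces the dual configuration. In Section 3 we determine the sign-preserving maps of $G$ that are close to the identity. Theorems 1.3 and 1.2 are proved in Section 4. Section 5 gives the consequences for links of great spheres, and some open questions.

## 2. Examples

We begin with two situations in which a configuration moves freely, however many planes it has.

**Example 2.1.** For $m=1$ a configuration is a finite set of points on the circle $\mathbb{RP}^1$. Every motion that preserves their cyclic order is a rigid isotopy. So Theorem 1.3 is false for $m=1$.

The second situation is the finite version of an argument that Gluck and Warner [GW] gave for great circle fibrations.

**Proposition 2.2.** *Let $m=2$, and suppose that $\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ki}=+1$ for all triples. Then the configuration is rigidly isotopic to a configuration of complex lines in $\mathbb C^2$.*

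**Proof.** Orient the planes so that all $\varepsilon_{1j}=+1$. Then all $\varepsilon_{ij}=+1$. The self-dual and anti-self-dual parts identify $G$ with $S^2\times S^2$, by $x=(p+q)/\sqrt2$. The condition $[x_i,x_j]>0$ becomes
$$\langle p_i,p_j\rangle>\langle q_i,q_j\rangle .$$
A vanishing convex combination $\sum\lambda_ip_i=0$ would involve at least two indices, and would give $0=|\sum\lambda_ip_i|^2>|\sum\lambda_iq_i|^2$. Hence the $p_i$ lie in an open hemisphere.

Contract this hemisphere radially to its center, keeping the $q_i$ fixed. No distance between the $p_i$ increases, so this is a rigid isotopy. At the end all $p_i$ are equal, which means that all the planes are complex lines for one orthogonal complex structure compatible with the orientation. A rotation makes it the standard one. ∎

From now on let $m\ge2$.

**Example 2.3.** The *dual* of $X=(P_1,\dots,P_n)$ is $X^\perp=(P_1^\perp,\dots,P_n^\perp)$. Orient $P_i^\perp$ by the Hodge dual $*x_i$. Since $[x,y]=\langle *x,y\rangle$ and $*$ is an isometry,
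$$[*x,*y]=\langle **x,*y\rangle=\langle *x,y\rangle=[x,y].$$
Thus $X^\perp$ is a configuration with the same linking numbers as $X$.

On a dense family, no linear map can undo the passage to the dual, even approximately.

**Lemma 2.4.** *For every $g\in GL(V)$, every $\frac15$-dense family contains a plane $P$ with $d(gP^\perp,P)\ge1$.*

**Proof.** Scale $g$ to have operator norm $1$, and choose a unit vector $u$ such that $u'=gu$ is a unit vector. Since $2m-2\ge m$, there is a plane $P_0$ orthogonal to both $u$ and $u'$. Take $P$ in the family with $d(P,P_0)\le\delta=\frac15$, and let $\pi$ be the orthogonal projection to $P$.

For $x,y\in G$, the number $|\langle x,y\rangle|$ is the product of the cosines of the principal angles between the two planes. So each principal angle between $P$ and $P_0$ has cosine at least $1-\delta^2/2$, and hence sine at most $\delta$. It follows that $|\pi u|\le\delta$ and $|\pi u'|\le\delta$.

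The vector
$$v=g(u-\pi u)=u'-g\pi u$$
lies in $gP^\perp$. It satisfies $|v|\ge1-\delta$ and $|\pi v|\le2\delta$, so $|\pi v|\le\frac12|v|$. Therefore some principal angle between $gP^\perp$ and $P$ has cosine at most $\frac12$, which gives $d(gP^\perp,P)\ge1$. ∎

## 3. Maps that preserve signs

For a basis $e_1,\dots,e_{2m}$ of $V$ and an $m$-subset $S$ of the indices, write $e_S$ for the corresponding basis vector of $\Lambda$, and $x_S$ for the corresponding coordinate of $x\in\Lambda$. The complement of $S$ is $S^c$. Then $[x,e_S]$ is a fixed non-zero multiple of $x_{S^c}$, and the factor is $\pm1$ if the basis is orthonormal.

**Lemma 3.1.**

(i) *Let $S,T,U$ be distinct $m$-subsets. Arbitrarily close to $e_S$ there are decomposable vectors $x$ such that $x_T=0$, while $x_U$ is non-zero and has a prescribed sign.*

(ii) *If $x,w\in G$ and $[x,w]=0$, then the function $[\,\cdot\,,w]$ takes both signs on every neighborhood of $x$ in $G$.*

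**Proof.** (i) Choose a bijection $\beta:S\setminus U\to U\setminus S$. In the product $e_S$, replace $e_i$ by $e_i+s_ie_{\beta(i)}$ for each $i\in S\setminus U$, with small $s_i\ne0$. The resulting vector $x$ has $x_U=\pm\prod s_i$, whose sign we can prescribe. Its non-zero coordinates belong to the sets $(S\setminus I)\cup\beta(I)$ with $I\subseteq S\setminus U$.

If $T$ is one of these sets, then necessarily $I=S\setminus T$. This is a non-empty proper subset of $S\setminus U$, because $T\ne S,U$. Exchange the values of $\beta$ at one element inside $I$ and one outside. After this change $x_T=0$.

(ii) In a suitable basis, $x$ and $w$ are multiples of $e_S$ and $e_W$. The hypothesis says that $S\ne W^c$. Apply (i) with $U=W^c$ and any third set $T$, and normalize. ∎

Two planes are *adjacent* if they meet in dimension $m-1$. We need the following classical result.

**Theorem 3.2** (Chow [C]). *Let $m\ge2$. Every bijection of the set of planes in $\mathbb R^{2m}$ that preserves adjacency in both directions has the form $P\mapsto gP$ or $P\mapsto gP^\perp$, with $g\in GL(V)$.*

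Let $\Gamma$ be the group of the maps
$$G\to G,\qquad x\mapsto\pm\frac{gx}{|gx|}\qquad(g\in SL(V)),$$
where the sign does not depend on $x$. These maps preserve the sign of $[x,y]$.

Fix $\epsilon>0$ such that $\epsilon\le1/(4\sqrt N)$, and such that every continuous map $G\to G$ that moves points by at most $\epsilon$ is homotopic to the identity. The second condition holds for small $\epsilon$ because $G$ is a compact smooth manifold.

A limit of maps defined on finer and finer finite sets need not be single-valued, so we have to work with relations. Call a closed set $R\subseteq G\times G$ *admissible* if

1. the set $R(x)=\{x':(x,x')\in R\}$ is non-empty for every $x\in G$,
2. $|x-x'|\le\epsilon$ for all $(x,x')\in R$,
3. $[x,y]\,[x',y']\ge0$ for all $(x,x'),(y,y')\in R$.

**Theorem 3.3.** *Every admissible relation is the graph of an element of $\Gamma$.*

**Proof.** *Step 1: $R$ is single-valued.* We show that a jump at $w$ would have to be almost parallel to each of two different directions of approach to $w$. A similar mechanism gives the continuity of $\delta$-monotone maps; compare [K].

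Fix $w\in G$, and let $J$ be the diameter of the compact set $R(w)$. Choose an orthonormal basis with $w=e_W$, and an $m$-subset $W'$ with $|W\cap W'|=m-1$. Then
$$w(s)=\cos s\cdot e_W+\sin s\cdot e_{W'}\tag{1}$$
is a circle in $G$. By compactness there are numbers $s_k\downarrow0$ and points $w_k\in R(w(s_k))$ that converge to some $w^*$. Since $R$ is closed, $w^*\in R(w)$.

Let $w'\in R(w)$ be arbitrary, and put $\Delta=w^*-w'$. We claim that
$$|\Delta_K|\le\epsilon J\qquad\text{for all }K\ne W,W'.\tag{2}$$

Consider any $x\in G$ with
$$[x,e_W]=0,\qquad[x,e_{W'}]>0.\tag{3}$$
By Lemma 3.1(ii) there are $x_k\to x$ in $G$ with $[x_k,w]<0$. Choose $x_k'\in R(x_k)$. After passing to a subsequence, these converge to some $x'\in R(x)$. Condition 3 gives $[x_k',w']\le0$, and so $[x',w']\le0$.

On the other hand, $[x,w(s_k)]>0$ by (3). Condition 3 gives $[x',w_k]\ge0$, and so $[x',w^*]\ge0$. Together these give $[x',\Delta]\ge0$. Since $|x-x'|\le\epsilon$ and $|\Delta|\le J$, we obtain
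$$[x,\Delta]\ge-\epsilon J.\tag{4}$$

Now apply Lemma 3.1(i) with $S=K^c$, $T=W^c$ and $U=(W')^c$. Because the sign of $x_U$ can be prescribed, both $e_{K^c}$ and $-e_{K^c}$ are limits of points of $G$ that satisfy (3). So (4) holds for both of them, and this is (2).

Choose $w',w''\in R(w)$ such that $D=w'-w''$ has length $J$. Applying (2) to $w'$ and to $w''$ gives $|D_K|\le2\epsilon J$ for $K\neq W,W'$. As $m\ge2$, there are at least two choices of $W'$, so this bound holds for every $K\ne W$.

For the remaining coordinate, note that $w'$ and $w''$ are unit vectors, so $D$ is orthogonal to $w'+w''$. Hence
$$|D_W|=\big|\langle D,\;w-\tfrac12(w'+w'')\rangle\big|\le\epsilon J.$$
Altogether $J=|D|\le2\epsilon\sqrt N\,J\le J/2$. Thus $J=0$.

*Step 2: $R$ is the graph of a homeomorphism.* By Step 1, $R$ is the graph of a map $\varphi:G\to G$, which is continuous because its graph is compact. It is homotopic to the identity of a closed manifold, and therefore surjective.

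Consequently the transposed relation $\{(x',x):(x,x')\in R\}$ is admissible too. By Step 1 it is single-valued, so $\varphi$ is injective. Everything that we prove about $\varphi$ now also holds for $\varphi^{-1}$.

*Step 3: $\varphi$ preserves adjacency.* Lemma 3.1(ii), condition 3 and continuity give
$$[x,y]=0\ \Longrightarrow\ [\varphi(x),\varphi(y)]=0.\tag{5}$$
For every orthonormal basis of $V$, the $N$ vectors $\varphi(e_S)$ form a basis of $\Lambda$, because $\epsilon\sqrt N<1$.

By (5), both $\varphi(e_W)$ and $\varphi(-e_W)$ pair to zero with the $N-1$ independent vectors $\varphi(e_S)$, $S\ne W^c$. They are therefore proportional. Being distinct unit vectors, they are opposite. So $\varphi$ induces a bijection of the set of unoriented planes.

Two adjacent planes lie on a circle of the form (1), for a suitable orthonormal basis. By (5), every $\varphi(w(s))$ pairs to zero with the $N-2$ independent vectors $\varphi(e_S)$, $S\neq W^c,(W')^c$. Hence the image of the circle lies in a $2$-dimensional subspace of $\Lambda$. Since $\varphi$ is injective, this subspace contains infinitely many pairwise non-proportional decomposable vectors.

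It is a standard fact that a sum of two non-proportional decomposable $m$-vectors is decomposable only if their planes are adjacent. So the images of our two planes are adjacent.

*Step 4: $\varphi$ is linear.* By Steps 2 and 3, Theorem 3.2 applies. Lemma 2.4 excludes the form $P\mapsto gP^\perp$, since $\epsilon<1$. Thus $\varphi(x)=\pm gx/|gx|$ for some $g\in GL(V)$, and the sign is constant because $G$ is connected. Condition 3 forces $\det g>0$, so we may rescale $g$ to have determinant $1$. ∎

**Corollary 3.4.** *For every $\eta>0$ there is a $\delta>0$ with the following property. Let $(x_i)$ and $(y_i)$ be oriented configurations with the same signs $\varepsilon_{ij}$. Suppose that $(x_i)$ is $\delta$-dense and that $|x_i-y_i|\le\epsilon$ for all $i$. Then some $\gamma\in\Gamma$ satisfies $|\gamma(y_i)-x_i|\le\eta$ for all $i$.*

**Proof.** Otherwise there is a sequence of counterexamples for a fixed $\eta$, with $\delta\to0$. For the $k$-th of them, let $R_k\subset G\times G$ be the finite set of all pairs $\pm(x_i,y_i)$. A subsequence of the $R_k$ converges in the Hausdorff metric to a closed set $R$.

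Conditions 2 and 3 hold for each $R_k$ and pass to the limit. Condition 1 holds for $R$ because $\delta\to0$. By Theorem 3.3, $R$ is the graph of some $\varphi\in\Gamma$.

The continuous function $(x,y)\mapsto|\varphi^{-1}(y)-x|$ vanishes on $R$. It is therefore less than $\eta$ on $R_k$ for large $k$ in the subsequence, a contradiction. ∎

## 4. Dense configurations

The number $\epsilon$ in Corollary 3.4 does not depend on $\eta$. So, modulo $\Gamma$, a configuration with the right signs that is $\epsilon$-close to a dense one is automatically much closer. We show that a rigid isotopy cannot cross this gap.

**Proof of Theorem 1.3.** For a subspace $I\subset V$ of dimension $k$, call a plane $Z$ *generic* if
$$\dim(Z\cap I)=\max(0,k-m).$$
The generic planes form a non-empty open set, which contains two disjoint closed balls of some radius $\rho>0$. The orthogonal group is transitive on the subspaces of each dimension, so one $\rho$ works for all $I$.

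We may assume that $\eta<\min(\epsilon,\rho/2)$. Choose $\delta<\rho/2$ as in Corollary 3.4. Let $(P_i(t))_{0\le t\le1}$ be a rigid isotopy that starts at a $\delta$-dense configuration, and orient its planes continuously by $x_i(t)$. Put
$$T=\{\,t\in[0,1]:\ \text{some }\gamma\in\Gamma\text{ satisfies }|\gamma(x_i(t))-x_i(0)|\le\eta\text{ for all }i\,\}.$$
Clearly $0\in T$. It suffices to show that $T$ is open and closed.

*$T$ is open.* Let $\gamma$ be a witness for $t\in T$. For $t'$ near $t$ we have $|\gamma(x_i(t'))-x_i(0)|\le\epsilon$ for all $i$. The configuration $(\gamma(x_i(t')))$ has the same signs as $(x_i(0))$. Corollary 3.4 gives $t'\in T$.

*$T$ is closed.* Let $t_\nu\to t$ with $t_\nu\in T$, and let the witnesses come from $g_\nu\in SL(V)$. If the $g_\nu$ have a bounded subsequence, then a limit of witnesses is a witness for $t$.

Otherwise $\|g_\nu\|\to\infty$. Passing to a subsequence, we may assume that $g_\nu/\|g_\nu\|$ converges to a linear map $h$, and that each $g_\nu P_i(t_\nu)$ converges to a plane $Z_i$. Here $\|h\|=1$ and $\det h=0$, so $I=hV$ has dimension $k$ with $0<k<2m$.

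Every vector of $P_i(t)$ is a limit of vectors of $P_i(t_\nu)$. Therefore $hP_i(t)\subseteq Z_i\cap I$. For $i\ne j$ we have $V=P_i(t)+P_j(t)$, and hence
$$I=(Z_i\cap I)+(Z_j\cap I).\tag{6}$$

Since $d(Z_i,P_i(0))\le\eta$, the family $(Z_i)$ is $(\delta+\eta)$-dense. It has a member in each of the two balls of generic planes for $I$. For these two members, (6) gives $k\le2\max(0,k-m)$. This is false for $0<k<2m$. ∎

**Corollary 4.1.** *For every $m\ge2$ there is a $\delta>0$ such that no $\delta$-dense configuration is rigidly isotopic to its dual.*

**Proof.** Take $\delta\le\frac15$ as in Theorem 1.3 for $\eta=\frac12$. A rigid isotopy from $X$ to $X^\perp$ would give a $g$ with $d(gP_i^\perp,P_i)\le\frac12$ for all $i$. This contradicts Lemma 2.4. ∎

Together with Example 2.3, this answers the question for ordered configurations. To obtain many types, and to rule out reorderings, we use two constructions.

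**Substitution.** Let $X$ and $Y$ be oriented configurations with chosen members $x\in X$ and $z\in Y$. Move $Y$ by an element of $SL(V)$ so that $[x,z]>0$. Let $g_t\in SL(V)$ act as $t^{-1}$ on the plane of $x$ and as $t$ on the plane of $z$.

As $t\downarrow0$, the image under $g_t$ of each $y\in Y\setminus\{z\}$ tends to $\operatorname{sign}[y,z]\cdot x$. So for small $t$ the planes of
$$(X\setminus\{x\})\ \cup\ g_t(Y\setminus\{z\})$$
form a configuration. We say that *$Y$ has been substituted for $x$ along $z$*. Within each of the two parts the signs are the old ones. Between the parts they are
$$\operatorname{sign}[g_ty,x']=\operatorname{sign}[y,z]\cdot\operatorname{sign}[x,x'].\tag{7}$$
In particular, the signs of the result depend only on the signs of $X$ and of $Y$.

As a special case, write $V=\mathbb R^m\oplus\mathbb R^m$. Let $Y$ consist of the second summand $z$ and the graphs $y_j$ of the maps $j\cdot\mathrm{id}$, for $1\le j\le b$. With the natural orientations,
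$$[y_j,z]>0,\qquad \operatorname{sign}[y_i,y_j]=\operatorname{sign}\big((j-i)^m\big).\tag{8}$$
Substituting this $Y$ replaces $x$ by a *bundle* of $b$ planes, which can be taken arbitrarily close to $x$.

**Twins.** Two members $i\neq j$ of a configuration are *twins* if the product $\varepsilon_{ik}\varepsilon_{jk}$ has the same value for all $k\ne i,j$. This relation defines the *twin graph*. The graph does not depend on the orientations, and it is preserved by rigid isotopies. By (7) and (8), consecutive members of a bundle are twins.

**Lemma 4.2.** *Every oriented configuration $X$ can be extended to an oriented configuration $Y$ with the following property. For all $x\in X$ and $y\in Y\setminus\{x\}$ there are $w^+,w^-\in Y\setminus X$, different from $y$, with*
$$[x,w^+]\,[x,w^-]<0<[y,w^+]\,[y,w^-].$$

**Proof.** For each $x\in X$ choose a finite set $\mathcal W_x\subset G\setminus\{\pm x\}$ that spans the hyperplane $\{w\in\Lambda:[x,w]=0\}$. For instance, if $x=e_W$ in an orthonormal basis, take the vectors $e_S$ with $S\ne W,W^c$, together with the vector $w(\pi/4)$ from (1).

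For each $x$ and each $w\in\mathcal W_x$ add two planes $w^+,w^-$ near $w$, with
$$[x,w^+]>0>[x,w^-].$$
They exist by Lemma 3.1(ii), and a generic choice gives a configuration $Y$.

Now fix $x\in X$ and $y\in Y\setminus\{x\}$. Put $y_0=y$ if $y\in X$. Otherwise let $y_0\in\mathcal W_{x_1}$ be the vector from which $y$ was obtained. In all cases $y_0\ne\pm x$. This is clear if $y\in X$ or $x_1=x$, and in the remaining case it follows from $[x_1,y_0]=0\ne[x_1,x]$.

Since the form is non-degenerate, some $w\in\mathcal W_x$ has $[y_0,w]\ne0$. In particular $w\neq\pm y_0$, so $y$ is different from $w^+$ and $w^-$. If all perturbations are small enough, both $[y,w^+]$ and $[y,w^-]$ have the sign of $[y_0,w]$. ∎

**Proof of Theorem 1.2.** By Corollary 4.1 there is an oriented configuration $X=(x_1,\dots,x_n)$ whose underlying configuration is not rigidly isotopic to its dual. Add one more plane $z$, and extend $X\cup\{z\}$ to $Y$ by Lemma 4.2. Call the $a$ planes added in this last step *auxiliary*.

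Let $\sigma\in\{0,1\}^r$. Start from a fixed oriented configuration of $r$ planes. For its $s$-th plane, substitute $Y$ along $z$ if $\sigma_s=0$, and $Y^\perp$ along $*z$ if $\sigma_s=1$. Then, in the $s$-th copy, replace the plane that corresponds to $x_i$ by a bundle $B_{s,i}$. Choose the sizes of these $rn$ bundles pairwise different, larger than $ra$, and independent of $\sigma$. Call the result $C_\sigma$.

By Example 2.3 and (7), all $2^r$ configurations $C_\sigma$ have the same linking numbers.

The space of configurations is open in a manifold, and $SL(V)$ is connected. So we can take the bundles thin enough that the following holds:

$(*)$ Every choice of one plane from each of $B_{s,1},\dots,B_{s,n}$ gives a configuration that is rigidly isotopic to $X$ if $\sigma_s=0$, and to $X^\perp$ if $\sigma_s=1$.

We claim that each bundle is a connected component of the twin graph of $C_\sigma$. We have seen that it is connected. Let $u\in B_{s,i}$ and $v\notin B_{s,i}$, and compare their signs against the auxiliary planes of the $s$-th copy.

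The signs of $u$ are those of $x_i$ in $Y$. By (7), the signs of $v$ are, up to a common factor, those of some $y\in Y\setminus\{x_i\}$. Here $y=z$ if $v$ belongs to another copy. The two planes $w^\pm$ of Lemma 4.2 show that $u$ and $v$ are not twins, which proves the claim.

All other components consist of auxiliary planes, so they have at most $ra$ vertices. Each bundle can therefore be recognized in the twin graph by its size.

Suppose now that $C_\sigma$ is rigidly isotopic to a reordering of $C_\tau$. The isotopy must carry each $B_{s,i}$ to the bundle with the same indices. Fix $s$, and follow one plane from each of $B_{s,1},\dots,B_{s,n}$ along the isotopy. Since $X$ is not rigidly isotopic to $X^\perp$, property $(*)$ gives $\sigma_s=\tau_s$. Hence $\sigma=\tau$. ∎

## 5. Link invariants

Intersecting with the unit sphere identifies configurations with links of great $(m-1)$-spheres in $S^{2m-1}$. Rigid isotopies become isotopies through such links. Theorems 1.1 and 1.2 together give the following.

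**Corollary 5.1.** *For every $m\ge3$ and $r\ge1$ there are $2^r$ links of great $(m-1)$-spheres in $S^{2m-1}$ that are all smoothly isotopic, while no two of them are isotopic through links of great spheres.*

By isotopy extension, the corresponding subspace arrangements in $\mathbb R^{2m}$ have diffeomorphic complements. By [KM], they become rigidly isotopic after enough suspensions.

For ordered configurations the phenomenon is typical. If $n$ planes are chosen independently from the invariant measure, they form a $\delta$-dense configuration with probability tending to $1$ as $n\to\infty$. Corollary 4.1 then applies.

The ordered case also needs no bundles or auxiliary planes. Substituting $r$ copies of $X\cup\{z\}$ or its dual gives $2^r$ ordered types with the same linking numbers, on $r|X|$ planes. So the number of ordered types with one linking matrix can be exponential in the number of planes.

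Our proof uses compactness and gives no explicit value of $\delta$. In particular, we do not know the smallest number of planes in $\mathbb R^{2m}$ for which linking numbers fail to classify. It is six for $m=2$ by [V] and [M1], and at least seven for even $m\ge4$ by [M2].

We also do not know whether Proposition 2.2 extends to even $m\ge4$, that is, whether the configurations of a given size with all linking numbers $+1$ form a single rigid isotopy class.
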